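# Four-Particle Anyon Exciton: Arbitrary Statistics and the Rule $L=3n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exciton made of a valence hole and three anyons of charge $-e/3$ is treated without the boson approximation. For every statistical parameter $\alpha>-1/2$ and all sufficiently large separations $h$ between the electron and hole planes, it is proved that the ground state has zero momentum and angular momentum $L=3n$. The step from $3n$ to $3n+3$ occurs at $h^2=12(n+\alpha)-7/3+O(1/h)$. The ground state energy is found through order $h^{-5}$, the low-lying zero-momentum levels are classified, and the effective mass is shown to be asymptotic to $3\sqrt6\,h^3$. A lower bound on the energy is obtained for any number of anyons and any $h$.

## I. Introduction

Optical and tunneling probes now resolve complexes in which a charge binds the quasiparticles of a fractional quantum Hall liquid [1,2]. A neutral complex of this kind is the anyon exciton (AE) of Rashba and Portnoi [3], a valence hole surrounded by several quasielectrons. Many-electron diagonalization [4] describes such objects when the separation $h$ between the electron and hole planes is comparable to the magnetic length $l$. The AE model is meant for the opposite regime, $h\gg l$.

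Portnoi and Rashba [5] solved the three-anyon model numerically in the boson approximation. Apart from one narrow interval of $h$, they found only $L=3n$ in the zero-momentum ground state. They also found that the ground state dispersion can be negative. In Ref. [6] they compared $\alpha=0$ with $\alpha=-1/3$ numerically and concluded that statistics can be neglected at large $h$. They also obtained the energy $-(2/3)^{3/2}/h$ and the scaling $L\propto h^2$ from a classical equilateral triangle. Parfitt and Portnoi [7] constructed the basis for $N$ anyons and evaluated the bosonic $L=0$ energy. To our knowledge, the rule $L=3n$ has not been proved, and neither the transition points nor the dispersion at large $h$ has been derived.

Below we prove the rule for arbitrary statistics and locate the transitions (Theorem 1). We then show that no state of nonzero momentum is lower, and find the effective mass (Theorem 2). Statistics changes the energy only at order $h^{-5}$, but it shifts every transition by a fixed fraction of the period.

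Several ingredients have precedents. The period three is familiar from three-electron systems [8], and its explanation by the symmetry of a rotating molecule is standard [9]. Our coordinates are those of the three-anyon problem [10]. Harmonic approximations for Toeplitz operators with smooth symbols were justified by Deleporte [11]. The anyon weight is singular and we need higher orders, so we give direct proofs. Reading statistics from two-anyon bound states has been proposed in Ref. [12].

## II. Theory

Lengths are measured in $l$ and energies in $e^2/\epsilon l$. We use the lowest-Landau-level wave functions of Refs. [5,6], in Halperin's representation [13], and keep the statistical factor. The plane is oriented so that polynomials are holomorphic. Write the anyon positions relative to their center of mass as

$$\xi_m=\sqrt2\,(u\omega^m+v\omega^{-m}),\qquad \omega=e^{2\pi i/3},\quad m=0,1,2. \tag{1}$$

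Put $s=|u|^2+|v|^2$, $w=v/u$ and $\varphi=\arg u$. Permutations are generated by $(u,v)\to(\omega u,\omega^{-1}v)$ and $u\leftrightarrow v$, and the product of the three differences $\xi_m-\xi_{m'}$ is proportional to $u^3-v^3$.

A state of momentum $k$ is specified by a permutation-invariant polynomial $f(u,v)$. The vector from the hole to the anyon center of mass is $d+\rho$, where $|d|=k$ and $\rho$ is a centered Gaussian with unit variance per component. The energy is therefore the mean of

$$W_d=\frac19\sum_{m<m'}\frac1{|\xi_m-\xi_{m'}|}-\frac13\sum_m\left\langle\frac1{\sqrt{h^2+|\xi_m+d+\rho|^2}}\right\rangle_\rho \tag{2}$$

with respect to the normalized weight

$$|f|^2\,|u^3-v^3|^{2\alpha}\,e^{-s}\,d^2u\,d^2v. \tag{3}$$

We denote its infimum over $f$ by $\varepsilon(k)$. All integrals converge for $\alpha>-1/2$. This range includes bosons, fermions, and the values $\mp1/3$ assigned in Ref. [6] to the $\nu=1/3$ and $2/3$ liquids.

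At $k=0$, homogeneous polynomials of different degrees $L$ decouple. Following Ref. [5], we call $L$ the angular momentum. Throughout, $\kappa=(2/3)^{3/2}$, and $c,C$ are positive constants independent of $h$.

We first need the global minimum of the classical energy

$$\mathcal E=\frac1{N^2}\sum_{i<j}\frac1{|r_i-r_j|}-\frac1N\sum_i a_i,\qquad a_i=(1+|r_i|^2)^{-1/2}.$$

**Lemma.** *For $N\ge2$ points in the plane, $\mathcal E\ge-[(N+1)/2N]^{3/2}$. For $N=3$, equality holds only for equilateral triangles inscribed in the circle $|r|^2=1/2$, and every minimizing sequence is bounded.*

*Proof.* Let $M_q=(N^{-1}\sum a_i^q)^{1/q}$, and set

$$\theta=\frac{M_1}{M_3}\le1,\qquad z=\frac{M_3^3}{M_1}<1,\qquad \sigma=\frac\theta2\Big(1-\frac{M_2^2}{NM_1^2}\Big).$$

Since $a_i^3|r_i|^2=a_i-a_i^3$,

$$\sum_{i<j}a_i^3a_j^3|r_i-r_j|^2=N^2M_1^2z(1-z)-\Big|\sum_i a_i^3r_i\Big|^2.$$

Hölder's inequality gives

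$$\sum_{i<j}a_ia_j\le\Big(\sum_{i<j}a_i^3a_j^3|r_i-r_j|^2\Big)^{1/3}\Big(\sum_{i<j}|r_i-r_j|^{-1}\Big)^{2/3}.$$

The left side equals $N^2M_1^2\sigma/\theta$, and $M_1^2=z\theta^3$. Hence

$$-\mathcal E\le\theta^{3/2}\sqrt z\,\Big(1-\frac{\sigma^{3/2}}{\sqrt{1-z}}\Big)\le[\theta(1-\sigma)]^{3/2},$$

the maximum over $z$ being attained only at $z=1-\sigma$. Finally, $M_2\le M_3$ gives

$$\theta(1-\sigma)\le\frac{N+1}{2N}-\frac{(1-\theta)^2}2 .$$

For $N=3$, equality forces $\theta=1$ and $z=2/3$, so all $a_i^2=2/3$. Equality in Hölder's inequality then forces equal sides. Along a minimizing sequence $\theta\to1$, so $a_i/M_1\to1$, while $M_1\ge-\mathcal E\to\kappa$. Thus the $r_i$ stay bounded. ∎

The quantum energy is an average of $\mathcal E/h$. An $N$-anyon exciton therefore has energy at least $-[(N+1)/2N]^{3/2}/h$, for every separation, momentum and statistics. From now on $N=3$.

By the symmetry $u\leftrightarrow v$, all integrals may be restricted to $|w|<1$. There the classical minima form the circle $v=d=0$, $|u|=h/2$. Define $t_m=2\,\mathrm{Re}(w\omega^m)/(1+|w|^2)$. Then

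$$|\xi_m|^2=2s(1+t_m),\qquad |\xi_{m+1}-\xi_{m-1}|^2=6s(1-t_m),$$

$$\sum t_m=0,\quad \sum t_m^2=\frac{6|w|^2}{(1+|w|^2)^2},\quad \sum t_m^3=\frac{6\,\mathrm{Re}\,w^3}{(1+|w|^2)^3},\quad \sum t_m^4=\tfrac12\Big(\sum t_m^2\Big)^2. \tag{4}$$

Expand $\mathcal E$, with $r_m=(\xi_m+d)/h$, to second order about this circle. For $d=0$ one finds $-\kappa+\frac\kappa2(2s/h^2-\frac12)^2+\frac\kappa{24}\sum t_m^2$. The displacement $d$ enters only the hole terms, whose first two derivatives with respect to $|r_m|^2$ are $\kappa/6$ and $-\kappa/6$. Altogether,

$$\mathcal E\simeq-\kappa+\frac\kappa{h^2}\Big[2\big(|u|-\tfrac h2\big)^2+|v|^2-\frac{\mathrm{Re}(d\,v\,e^{-2i\varphi})}{\sqrt2}+\frac{|d|^2}4\Big]. \tag{5}$$

The bracket is positive definite. Averaging over $\rho$ changes the hole potential by $O(h^{-3})$ and its $n$th derivatives by $O(h^{-3-n})$, uniformly in position. The Lemma and Eq. (5) thus give the global bound

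$$W_d\ge-\frac\kappa h+\frac{c\,[D^2+\min(k^2,h^2)]-C}{h^3}, \tag{6}$$

where

$$D^2=1+\min\{h^2,\ (|u|-h/2)^2+|v|^2\}.$$

Next we absorb the statistical factor into the wave function,

$$\psi=|u|^{3\alpha}(1-w^3)^\alpha f.$$

The weight on $|w|<1$ is now simply $e^{-s}$. The factor $(1-w^3)^\alpha$ is a power series in $w^3$, so cyclic symmetry gives

$$\psi=\sum_{L,j}c_{Lj}\,e_{Lj},\qquad e_{Lj}\propto|u|^{3\alpha}u^Lw^j,\qquad j\ge0,\quad j\equiv-L\pmod 3. \tag{7}$$

We normalize the $e_{Lj}$. They are orthogonal for any weight that depends only on $|u|$ and $|v|$.

In sector $L$, write $\psi=|u|^{3\alpha}u^Lg(w)$ and $p=L+3\alpha+2$. The variables $s$ and $w$ are then independent, with distributions proportional to

$$s^{p-1}e^{-s}\,ds\qquad\text{and}\qquad |g(w)|^2(1+|w|^2)^{-p}\,d^2w. \tag{8}$$

For lower bounds we allow all coefficients in Eq. (7). For upper bounds we need physical states. Take

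$$f=F(u,v)+F(v,u),\qquad F=u^Lw^jP(w^3),$$

where $P(z)$ is the fourth-degree Taylor polynomial of $(1-z)^{-\alpha}$. For fixed $j$ and large $L$ this is an invariant polynomial, and

$$g=w^j+O\big(|w|^{j+12}(1+|1-w^3|^\alpha)\big).$$

When $p\sim h^2/4$, each power of $|w|$ costs a factor $O(1/h)$. The region $|w|>1/2$ is exponentially small, even with the Coulomb singularities, because $2\alpha-1>-2$. The normalized physical states $\tilde e_{Lj}$ so obtained reproduce the $e_{Lj}$, and their energy matrix elements, up to $O(h^{-12})$.

## III. Zero momentum anyon excitons

Label the levels of sector $L$, in increasing order, by the integers $j\ge0$ with $j\equiv-L\pmod 3$. Put

$$x=L+3\alpha-\frac{h^2}4-\frac{25}{12}.$$

**Theorem 1.** *Fix $\alpha>-1/2$, $M>0$ and an integer $J$, and let $h\to\infty$.*

*(a) Uniformly for $|x|\le Mh$ and $j\le J$,*

$$\varepsilon_{Lj}=-\frac\kappa h+\frac{\kappa(j+2)}{h^3}+\frac{2\kappa x^2}{h^5}+O(h^{-4}). \tag{9}$$

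*All levels with $|x|>Mh$ lie above $-\kappa/h+(cM^2-C)h^{-3}$, with $c,C$ independent of $M$.*

*(b) If $L\equiv0\pmod3$ and $|x|\le Mh$, then*

$$\varepsilon_{L0}=-\frac\kappa h+\frac{2\kappa}{h^3}+\frac\kappa{h^5}\Big(2x^2-\frac{3401}{324}\Big)+O\Big(\frac{1+x^2}{h^6}\Big). \tag{10}$$

*(c) For $h\ge h_0(\alpha)$, every $k=0$ ground state has $L\equiv0\pmod3$. Let*

$$h_n^2=12(n+\alpha)-\tfrac73 . \tag{11}$$

*If $h_{n-1}^2+C/h<h^2<h_n^2-C/h$, the ground state is nondegenerate and has $L=3n$. If $|h^2-h_n^2|\le C/h$, it has $L=3n$ or $3n+3$.*

*Proof.* Write $b=h^2/4$ and $\delta=p-b=x+49/12$.

**Distant sectors.** We have $D^2\ge\min\{h^2,(\sqrt s-h/2)^2\}$. By Eq. (8), each of the events $s\ge p$ and $s\le p$ has probability bounded below, uniformly in $p>1/2$. If $|x|>Mh$ and $h$ is large, then $|\sqrt p-h/2|\ge cM$. Thus $\langle D^2\rangle\ge cM^2$, and Eq. (6) proves the last claim of (a). Assume now that $|x|\le Mh$.

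**The potential for the shape.** Averaging $W_0$ over $s$ gives exactly $S(w)=\sum_mG(t_m)$, where

$$G(t)=\frac{\Gamma(p-\frac12)}{9\sqrt6\,\Gamma(p)\sqrt{1-t}}-\frac1{3\sqrt\pi}\int_0^\infty\frac{e^{-\lambda h^2}}{\sqrt\lambda\,(1+2\lambda)}\Big[1+\frac{2\lambda(1+t)}{1+2\lambda}\Big]^{-p}d\lambda .$$

Rescaling $\lambda$ by $h^{-2}$ shows that

$$\frac h\kappa G(t)\to\frac16(1-t)^{-1/2}-\frac12\Big(1+\frac t3\Big)^{-1/2}.$$

The coefficient of the first term converges at the rate $O(1/h)$. So does the second term, with its derivatives, uniformly on $[-1,1]$. At $t=0$ the limit has second derivative $1/12$ and third derivative $25/72$. By Eq. (4), for $|w|\le1/2$,

$$S(w)=S_{\rm rad}(|w|)+\frac{25\kappa}{72h}\big(1+O(h^{-1})\big)\mathrm{Re}\,w^3+O(|w|^5/h), \tag{12}$$

$$S_{\rm rad}(r)=S(0)+\frac\kappa{4h}\big(1+O(h^{-1})\big)r^2+O(r^4/h).$$

By the Lemma, the limit of $hS$ has its only global minimum on $|w|\le1$ at $w=0$. Consequently, for a small fixed $r_1$,

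$$S(w)\ge S_*(|w|):=S(0)+\frac\kappa{4h}\Big(1-\frac Ch\Big)r^2(1-Cr),\qquad r=\min(|w|,r_1), \tag{13}$$

and $S_*$ is nondecreasing.

**The levels.** The function $S_*$ is diagonal in the basis (7). Its diagonal elements $\mu_j$ are nondecreasing in $j$, because the ratio of successive densities of $|w|$ is an increasing function. For fixed $j$, Eq. (8) gives $\langle|w|^2\rangle=(j+1)/p+O(p^{-2})$ and $\langle|w|^3\rangle=O(h^{-3})$. With $S_{00}=\langle e_{L0},Se_{L0}\rangle$, it follows that

$$\mu_j=S_{00}+\frac{\kappa j}{h^3}+O(h^{-4}). \tag{14}$$

By Eq. (12), the matrix of $S$ on the trial states $\tilde e_{Lj}$, $j\le J$, is diagonal with these same entries, up to $O(h^{-4})$. The min–max principle gives $\varepsilon_{Lj}=S_{00}+\kappa j/h^3+O(h^{-4})$.

**Evaluation of $S_{00}$.** With exponentially small error we may extend $e_{L0}$ to all $u,v$. Then $v$ is Gaussian and independent of $u$, and

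$$S_{00}=\frac{\langle Y_1^{-1/2}\rangle}{3\sqrt6}-\langle(h^2+2Y_2)^{-1/2}\rangle .$$

Here $Y_1=|u-v|^2$ and $Y_2=|u+v+\rho/\sqrt2|^2$. Gaussian integration gives

$$\langle e^{-\lambda Y_n}\rangle=\frac{(1+n\lambda)^{p-2}}{(1+(n+1)\lambda)^{p-1}},\qquad n=1,2.$$

The first three cumulants of $Y_1$ are $p$, $3p-2$ and $14p-12$. Those of $Y_2$ are $p+1$, $5p-1$ and $38p-22$. All higher cumulants are $O(p)$.

Expand about the means. The fifth and sixth central moments contribute at relative order $p^{-3}$, and the region $Y_1<p/2$ is exponentially small. With $q=p+1+h^2/2$,

$$\langle Y_1^{-1/2}\rangle=\frac1{\sqrt p}\Big[1+\frac9{8p}+\frac{289}{128p^2}+O(p^{-3})\Big],$$

$$\langle(h^2+2Y_2)^{-1/2}\rangle=\frac1{\sqrt{2q}}\Big[1+\frac{3(5p-1)}{8q^2}-\frac{95p}{8q^3}+\frac{2625p^2}{128q^4}+O(p^{-3})\Big].$$

Substitute $p=b+\delta$. In units of $\kappa/h$, and up to $O((1+|\delta|)^3b^{-3})$, the repulsion and the attraction are respectively

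$$\frac12+\frac{9-4\delta}{16b}+\frac1{b^2}\Big(\frac{3\delta^2}{16}-\frac{27\delta}{32}+\frac{289}{256}\Big),$$

$$\frac32+\frac{1-4\delta}{16b}+\frac1{b^2}\Big(\frac{\delta^2}{16}+\frac{17\delta}{96}-\frac{415}{768}\Big).$$

Their difference gives

$$S_{00}=-\frac\kappa h+\frac{2\kappa}{h^3}+\frac\kappa{h^5}\Big(2x^2-\frac{239}{36}\Big)+O\Big(\frac{1+x^2}{h^6}\Big). \tag{15}$$

This completes (a).

**The cubic term.** Let $L\equiv0\pmod3$, and write a normalized state as $c_0e_{L0}+\chi$, where $\chi$ contains only $j\ge3$. Replace $S$ by $S_*$ on $|w|>1/2$. This can only lower the energy, and it changes $S_{00}$ by an exponentially small amount.

Only the nonradial terms of Eq. (12) connect $e_{L0}$ with $\chi$. Since $\|w^3e_{L0}\|^2=6p^{-3}(1+O(1/p))$, this matrix element is at most $(\beta+O(h^{-5}))\|\chi\|$ in modulus, where

$$\beta=\frac{25\sqrt6}{18}\frac\kappa{h^4}.$$

By Eq. (14), the energy minus $S_{00}$ is at least

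$$\frac{3\kappa}{h^3}\Big(1-\frac Ch\Big)\|\chi\|^2-2\beta\Big(1+\frac Ch\Big)\|\chi\|-O(h^{-6})\ \ge\ -\frac{625}{162}\frac\kappa{h^5}-O(h^{-6}).$$

The physical state $\tilde e_{L0}-(\beta h^3/3\kappa)\,\tilde e_{L3}$ attains this value within $O(h^{-6})$. Adding it to Eq. (15) proves (b), since $239/36+625/162=3401/324$.

**The ground state.** Some multiple of three has $|x|\le3/2$. Therefore, for large fixed $M$, part (a) excludes both the sectors with $|x|>Mh$ and all levels with $j\ge1$. Thus $L\equiv0\pmod3$. By (b), the ground state minimizes $x^2$ over these $L$, within $O(1/h)$. For $L=3n$ we have $x=(h_n^2-h^2)/4-3/2$, which proves (c). ∎

Equation (9) describes a rotating triangle carrying $j$ quanta of a shape vibration of frequency $\kappa/h^3$. If $L$ is not a multiple of three, permutation symmetry requires at least one quantum. This costs more than the rotational energy, of order $h^{-5}$, needed to move to the nearest multiple of three.

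## IV. Momentum dependence of the exciton energy

For $k\ne0$ the sectors mix, so Theorem 1 alone does not locate the bottom of the spectrum.

**Theorem 2.** *Fix $\alpha>-1/2$. For every $K>0$, uniformly in $0<k\le K$,*

$$\varepsilon(k)-\varepsilon(0)=\frac{\kappa k^2}{8h^3}\,(1+o(1)),\qquad h\to\infty. \tag{16}$$

*For all sufficiently large $h$ and all $k$,*

$$\varepsilon(k)-\varepsilon(0)\ge c\,h^{-3}\min(k^2,h^2). \tag{17}$$

The effective mass is therefore positive and asymptotic to $4h^3/\kappa=3\sqrt6\,h^3$. The theorem also holds at the level crossings.

*Proof.* If $k$ exceeds a sufficiently large constant, Eq. (17) follows from Eqs. (6) and (10). It remains to prove Eq. (16). By rotational invariance take $d=k$. Define

$$Q(\psi)=\frac{h^3}\kappa\langle\psi,(W_0-\varepsilon(0))\psi\rangle\ge0,\qquad X=\frac{h^3}\kappa(W_d-W_0).$$

We must minimize $Q+\langle X\rangle$ over normalized physical states.

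**The perturbation.** Let $T=ve^{-2i\varphi}$ for $|v|<h$, and $T=0$ otherwise. Then $|T|\le D$. Taylor's formula in $d$, together with Eq. (5), gives

$$X=-\frac k{\sqrt2}\,\mathrm{Re}\,T+\frac{k^2}4+Z_1+Z_2,\qquad |Z_1|\le\frac{CkD^2}h,\quad |Z_2|\le\frac{Ck^2D}h. \tag{18}$$

Here $Z_1$ is the remainder of the part linear in $d$, so it changes $L$ by exactly $\pm1$. Near the minimal circle these bounds are Taylor remainders. Where $D\ge ch$, they follow because the first and second derivatives of the hole potential are $O(h^{-2})$ and $O(h^{-3})$.

The only nonzero matrix elements of $T$ are $\tau_{Lj}=\langle e_{L-1,j+1},Te_{Lj}\rangle$. At fixed $u$, the variable $|v|^2$ in the state $e_{Lj}$ has a truncated gamma distribution, with mean at most $j+1$. Hence

$$|\tau_{Lj}|\le\min\{\sqrt{j+1},\ \|De_{Lj}\|\}. \tag{19}$$

For fixed $j$ and $L\sim h^2/4$, the cutoffs are negligible and the gamma integrals give $\tau_{Lj}\to\sqrt{j+1}$.

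**Lower bound.** We may assume $Q+\langle X\rangle\le K^2$. Equations (6) and (18) then bound $\|D\psi\|$ and $Q$ by a constant depending only on $K$ and $\alpha$.

Split $\psi=\psi_0+\psi'$, where $\psi_0$ contains the sectors with $L\equiv0\pmod3$. Then $Q=Q_0+Q'$, with $Q_0=Q(\psi_0)$ and $Q'=Q(\psi')$. Put $n_j^2=\sum_L|c_{Lj}|^2$, and fix a large $J$. All congruences below are modulo three.

Equations (14) and (15), the monotonicity of $\mu_j$, and the bound on distant sectors give

$$\sum_{j\not\equiv0}\min(j,J)\,n_j^2\le(1+2\eta)Q',\qquad \sum_{j\equiv0}\min(j,J)\,n_j^2\le Q_0+\eta, \tag{20}$$

with $\eta=C_J/h$. In particular $\|\psi'\|^2\le2Q'$. Equation (6) then yields $\|D\psi'\|^2\le CQ'$, with $C$ independent of $J$. Since $\langle\psi_0,Z_1\psi_0\rangle=0$,

$$|\langle Z_1\rangle|\le\frac{Ck\sqrt Q}h,\qquad |\langle Z_2\rangle|\le\frac{Ck^2}h. \tag{21}$$

Let $m_j^2=\sum_L|c_{Lj}|^2\|De_{Lj}\|^2$, so that $\sum m_j^2=\|D\psi\|^2$. By Eq. (19),

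$$|\langle T\rangle|\le\sum_{j<J}\sqrt{j+1}\,n_jn_{j+1}+\sum_{j\ge J}m_jn_{j+1}.$$

In each sum separate the terms with $j\equiv2$, and apply the Cauchy–Schwarz inequality and Eq. (20). Put $B^2=\sum_{j\equiv2}n_j^2\le2Q'$. The first sum is at most

$$\sqrt{1-B^2}\,\sqrt{(1+2\eta)Q'}+B\sqrt{Q_0+\eta}\ \le\ \big(1+\eta+\sqrt{2\eta}\,\big)\sqrt Q .$$

The second sum is at most

$$\|D\psi\|\sqrt{(1+2\eta)Q'/J}+\|D\psi'\|\sqrt{(Q_0+\eta)/J}\ \le\ C\sqrt{Q/J}.$$

Choose first $J$ and then $h$ large. For any $\vartheta>0$ we obtain

$$Q+\langle X\rangle\ge Q-(1+\vartheta)k\sqrt{Q/2}+\Big(\frac14-\vartheta\Big)k^2\ge\Big[\frac14-\vartheta-\frac{(1+\vartheta)^2}8\Big]k^2.$$

The last bracket tends to $1/8$ as $\vartheta\to0$.

**Upper bound.** Let $\phi_0$ be an exact normalized $k=0$ ground state in a sector $L$. By Eq. (20) with $Q=0$, its phase can be chosen so that $\|\phi_0-e_{L0}\|\to0$. Put $\phi_j=\tilde e_{L-j,j}$ for $1\le j\le J$, and take

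$$\psi\propto\sum_{j=0}^J\frac{\lambda^j}{\sqrt{j!}}\,\phi_j,\qquad \lambda=\frac k{2\sqrt2}.$$

The $\phi_j$ lie in different sectors. They satisfy $Q(\phi_0)=0$, $Q(\phi_j)=j+O(1/h)$ and $\|D\phi_j\|\le C_J$. Moreover, $\langle\phi_{j+1},T\phi_j\rangle\to\sqrt{j+1}$.

The term $Z_1$ connects only neighboring $j$, so $Z_1$ and $Z_2$ together contribute $O(k^2/h)$. With $E_J=\sum_{j\le J}\lambda^{2j}/j!$,

$$Q+\langle X\rangle=k^2\Big[\frac14-\frac18\frac{E_{J-1}}{E_J}+o(1)\Big].$$

As $J\to\infty$, the ratio $E_{J-1}/E_J$ tends to one uniformly for $k\le K$. ∎

A rigid triangle would give $\kappa k^2/4h^3$. Its deformation by the displaced hole removes half of this energy and doubles the mass.

## V. Discussion

Theorem 1 shows what the boson approximation retains. By Eq. (10), the ground state energy depends on $\alpha$ only at order $h^{-5}$, which agrees with the nearly coincident numerical curves of Ref. [6]. The transition points, however, move by $12\alpha$ in $h^2$, while their spacing is $12$. For $\alpha=\pm1/3$ the boson approximation therefore gives the wrong $L$ on asymptotically one third of the $h^2$ axis.

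A hard-core constraint multiplies $f$ by $(u^3-v^3)^2$. This amounts to $\alpha\to\alpha+2$ and $L\to L-6$, so it leaves $x$ and Eqs. (9), (10) and (16) unchanged.

The theorems are asymptotic, and we have not computed $h_0$. They show that the exceptional $L=2$ ground state and the negative ground state dispersion of Ref. [5] have no counterparts at large $h$. They make no claim about $h\approx2$–$3$.

The results also refer to point charges. A first-order estimate, which is not part of the theorems, indicates that a correction $\gamma/9r^3$ to the anyon repulsion adds $-2\gamma$ to Eq. (11). Extracting $\alpha$ from the transition points would thus require knowledge of the quasielectron form factor.

For more anyons the regular polygon need not be the classical minimum. For $N=5$, minimizing over the radius gives $\mathcal E\approx-0.438$ for a pentagon and $\mathcal E\approx-0.454$ for a square with one anyon at its center. The bound of the Lemma is $-0.465$. This suggests a period of four, rather than five, for the six-particle exciton of Ref. [7]. A proof would require the global classical minimum for $N=5$, which we have not established.
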